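# The optimal error term for expanding horospheres in finite-volume quotients of $\mathrm{SL}(2,\mathbb C)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Gamma$ be a lattice in $G=\mathrm{SL}(2,\mathbb C)$. We sharpen Edwards' equidistribution theorem for expanding pieces of horospheres in $\Gamma\backslash G$. The factors $T^4$ and $T^3$ in its error term become $T^2$ and $T^{1/2}$, and both exponents are optimal. For each cocompact lattice that is non-arithmetic or congruence, we find the exact order of the remainder. It is $T^\kappa e^{-T}$, where $\kappa\in\{0,1,2\}$ is determined by the Laplace eigenfunctions of eigenvalue $1$ and the closed totally geodesic surfaces.

## 1. Introduction

Exponential mixing implies that expanding translates of a piece of a horosphere equidistribute at an exponential rate [KM]. The precise rate is a spectral question. It was studied for $\mathrm{SL}(2,\mathbb R)$ by Burger [Bu], Flaminio and Forni [FF] and Strömbergsson [St], and for closed horospheres in hyperbolic manifolds by Södergren [Sö]. For smoothly weighted averages on semisimple groups, it matches the decay of matrix coefficients (Edwards [E2, E3]).

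We consider sharp cut-offs for $G=\mathrm{SL}(2,\mathbb C)$. This is a borderline case. The proportion of the expanded piece lying near its boundary is $e^{-T}$, which is also the tempered decay rate, so the two effects can resonate.

Let $\Gamma<G$ be a lattice, $X=\Gamma\backslash G$, and $\mu$ the invariant probability measure on $X$. Put $K=\mathrm{SU}(2)$, $S=\mathrm{SL}(2,\mathbb R)$,
$$a_t=\begin{pmatrix}e^{t/2}&0\\0&e^{-t/2}\end{pmatrix},\qquad n_z=\begin{pmatrix}1&z\\0&1\end{pmatrix},\qquad m_\theta=\begin{pmatrix}e^{i\theta/2}&0\\0&e^{-i\theta/2}\end{pmatrix},$$
and $M=\{m_\theta\}$. Write the eigenvalues of $-\Delta$ on $\mathcal M=X/K$ that lie in $(0,1)$ as $s(2-s)$ with $1<s<2$. Let $s_1$ be the largest such $s$, or $s_1=1$ if there is none. We call $f\in L^2(X)$ *tempered* if it is orthogonal to the constants and to the complementary series. We write $\|\cdot\|_{W^\ell}$ for the $L^2$-Sobolev norms and $\mathcal Y\ge1$ for the invariant height function (Section 2.3). For $B\subset\mathbb C$ let
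$$\mathcal E_T(f,p)=\frac1{|B|}\int_Bf(pn_za_{-T})\,dz-\int_Xf\,d\mu ,$$
where $dz$ is Lebesgue measure.

For $B$ bounded by a piecewise smooth bi-Lipschitz Jordan curve, Edwards [E1, Theorem 1] proved
$$|\mathcal E_T(f,p)|\ll\|f\|_{W^7}\Big\{\big(e^{-T}\mathcal Y(p)\big)^{2-s_1}+e^{-T}T^4+e^{-T}(1+T^3)\mathcal Y(p)\Big\}.$$
We know of no better published bound in this setting; the results of [E2, E3] require differentiable weights. Our first theorem keeps the same norm and allows more general sets.

**Theorem 1.** *Let $B\subset\mathbb C$ be a bounded Borel set of positive measure. Assume that, for $0<\varepsilon\le1$, $\partial B$ can be covered by $O(1/\varepsilon)$ discs of radius $\varepsilon$. Then for all $T\ge0$, $p\in X$ and $f\in W^7$,*
$$|\mathcal E_T(f,p)|\ll_{\Gamma,B}\|f\|_{W^7}\Big\{\big(e^{-T}\mathcal Y(p)\big)^{2-s_1}+e^{-T}(1+T)^2+e^{-T}(1+T)^{1/2}\mathcal Y(p)\Big\}.$$
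*The first term may be omitted if $f$ is tempered.*

Neither of the exponents $2$ and $1/2$ in this statement can be lowered, whatever Sobolev norm is used.

**Theorem 2.** *(a) There are a congruence subgroup $\Gamma<\mathrm{SL}(2,\mathbb Z[i])$, a rectangle $B$, a tempered cusp form $f$ and $c\neq0$ such that $\mathcal E_T(f,\Gamma e)\sim c\,T^2e^{-T}$.*

*(b) Let $\Gamma$ be non-cocompact and $B$ as in Theorem 1. For all large $T$ and all $Y\ge e^{T/2}$, there are $p$ and $f$ with $\mathcal Y(p)=Y$, with $\|f\|_{W^\ell}\ll_\ell1$ for every $\ell$, and with $\mathcal E_T(f,p)\gg e^{-T}T^{1/2}Y$.*

Part (b) is a quantitative relative of [St, Proposition 4.1].

We next ask for the exact power of $T$ for an individual cocompact lattice. A periodic $S$-orbit in $X$ corresponds to a closed, co-oriented, immersed totally geodesic surface in $\mathcal M$. The *flux* of a function through this surface is the integral of its normal derivative. Define
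$$\kappa=\begin{cases}0&\text{if $1$ is not an eigenvalue of $-\Delta$,}\\ 2&\text{if an eigenfunction of eigenvalue $1$ has non-zero flux through some such surface,}\\ 1&\text{otherwise.}\end{cases}$$

**Theorem 3.** *Let $\Gamma$ be cocompact, and let $B$ be a compact region bounded by finitely many disjoint piecewise $C^2$ Jordan curves. Let $f\in C^\infty(X)$, and assume one of the following:*

*(i) $\Gamma$ is non-arithmetic, or is a congruence lattice;*

*(ii) $\kappa=0$ and $f$ is $M$-invariant, that is, a function on the unit tangent bundle.*

*Then, for some $\ell=\ell(\Gamma)$ and all $p\in X$, $T\ge0$,*
$$\mathcal E_T(f,p)=\sum_sc_s(f,p)\,e^{(s-2)T}+O_{\Gamma,B}\big(\|f\|_{W^\ell}(1+T)^\kappa e^{-T}\big).$$
*The sum runs over the eigenvalues $s(2-s)\in(0,1)$. The coefficients $c_s(f,p)$ are $O_{\Gamma,B}(\|f\|_{W^\ell})$, and vanish for tempered $f$.*

*Conversely, let $\Gamma$ be any cocompact lattice and $B$ the unit disc. Then there is a smooth, tempered, $M$-invariant $f$ with $\sup_p|\mathcal E_T(f,p)|\gg T^\kappa e^{-T}$ for all large $T$.*

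Replacing $p$ by $pa_T$, we obtain an error no larger than the perimeter for horospherical orbits.

**Corollary 4.** *Let $\Gamma$ and $B$ be as in Theorem 3, and suppose that $-\Delta$ has no eigenvalue in $(0,1]$. If (i) holds or $f$ is $M$-invariant, then for all $p\in X$ and $R\ge1$,*
$$\int_{RB}f(pn_z)\,dz=R^2|B|\int_Xf\,d\mu+O(R\|f\|_{W^\ell}).$$

We do not determine the best power of $T$ for an individual non-cocompact lattice. We also leave open whether the restrictions in (ii) are needed for non-congruence arithmetic lattices.

Theorem 1 is proved by cutting $B$ into smooth pieces and treating the constant terms at the cusps separately. For Theorem 3 we follow [Bu, E1] in deriving differential equations whose forcing terms are integrals over $\partial B$. In [E1] these integrals are estimated in absolute value. Here we exploit their cancellation (Proposition 15). This needs an effective Ratner theorem of the kind proved for arithmetic lattices by Lindenstrauss, Mohammadi and Wang [LMW]. Section 5 proves the version that we use.

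## 2. Preliminaries

Implied constants may depend on $\Gamma$ and $B$. By density, we assume that all test functions are smooth vectors of the right-regular representation $\rho$.

### 2.1. Lie Algebra

As in [E1], let $H=\frac12\mathrm{diag}(1,-1)$, $E_+=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ and $E_-=\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$. Let $J,K_+,K_-$ be these three matrices multiplied by $i$. The six matrices form a real basis of the Lie algebra. The central elements $\Omega_1,\Omega_2$ of [E1, §2.2] satisfy, with $D=1-H$,
$$D^2=\Omega_1+1+J^2-E_+E_-+K_+K_-,\qquad 2DJ=-\Omega_2+E_+K_-+K_+E_-.\tag{1}$$
A vector $f$ has *type $j$* if $Jf=ijf$.

### 2.2. Representation Theory

We use the following facts from [E1, §§2.3, 5.1]. The space $L^2(X)$ is the orthogonal sum of the constants, the tempered subspace, and finitely many complementary series $\mathcal C^s\cong\mathcal P^{(0,2s-2)}$. The tempered irreducible representations are the $\mathcal P^{(n,\nu)}$ with $n\in\mathbb Z_{\ge0}$ and $\nu\in i\mathbb R$. The types occurring in $\mathcal P^{(n,\nu)}$ lie in $n/2+\mathbb Z$. The operators $\Omega_1+1$ and $\Omega_2$ act on it by the real scalars
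$$\omega_1=(n^2+\nu^2)/4,\qquad\omega_2=in\nu/2 .$$
Eigenfunctions of eigenvalue $1$ generate the copies of $\mathcal P^{(0,0)}$.

For tempered $f$, the bound of [CHH] by the Harish-Chandra function $\Xi(a_t)=t/\sinh t$, summed over $K$-types, gives
$$|\langle\rho(n_z)f,f\rangle|\ll\frac{\log(2+|z|)}{1+|z|^2}\,\|f\|_{W^2}^2.\tag{2}$$

### 2.3. Heights and Sobolev Estimates

Each parabolic fixed point $\eta$ of $\Gamma$ has a height function $y_\eta(g)=|v_\eta g|^{-2}$, where $v_\eta\in\mathbb C^2$ is a row vector. We normalize these so that $y_{\gamma\eta}(\gamma g)=y_\eta(g)$ for $\gamma\in\Gamma$, and so that the sets $\{y_\eta>1\}$ are disjoint. Put $\mathcal Y=\max(1,\sup_\eta y_\eta)$. This is comparable to the function used in [E1].

Let $N_\eta$ be the maximal unipotent subgroup fixing $\eta$. The constant term $f_\eta(g)$ is the mean of $f(ng)$ over $n\in(\Gamma\cap N_\eta)\backslash N_\eta$.

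By [E1, Lemmas 11 and 13], $|f|\ll\mathcal Y\|f\|_{W^4}$ for every $f$, and
$$|f|\ll\mathcal Y^{2-s}\|f\|_{W^5}\qquad(f\in\mathcal C^s).\tag{3}$$
The torus over which $f_\eta(g)$ averages has diameter $O(1/y_\eta(g))$. Applying the first bound to $f$ and its first derivatives, we get
$$f(g)=\sum_{\eta:\,y_\eta(g)>1}f_\eta(g)+O(\|f\|_{W^5}).\tag{4}$$

**Lemma 5.** *If $f$ is tempered, there is a function $F\ge0$ on $\mathbb R$ with $\|F\|_2+\|F\|_\infty\ll\|f\|_{W^3}$ such that $|f_\eta|\le y_\eta F(\log y_\eta)$ on all of $G$, for every $\eta$.*

**Proof.** For $K$-finite $\phi\in C_c^\infty(N_\eta\backslash G)$, let $E_\phi$ be the incomplete Eisenstein series. By unfolding, $\langle f,E_\phi\rangle$ is a fixed multiple of $\langle f_\eta,\phi\rangle$. The inner product formula for these series, and the unitarity of the scattering operators on the unitary axis [La], show that the continuous component of $E_\phi$ has norm $O(\|\phi\|_2)$. The remaining, residual, component is orthogonal to $f$. Hence $\|f_\eta\|_{L^2(N_\eta\backslash G)}\ll\|f\|_2$, and likewise for derivatives of $f$.

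In the coordinates $u=\log y_\eta$ and $k\in K$, the invariant measure is $e^{-2u}du\,dk$. Sobolev's inequality on $K$ (two derivatives) bounds $e^{-u}\sup_k|f_\eta|$ in $L^2(du)$. One more derivative bounds it in $L^\infty$. Take the maximum over the finitely many $\Gamma$-classes of $\eta$. ∎

## 3. Integral Formulas

For a weight $\psi$ on $\mathbb C$ define
$$A_t^\psi f(g)=e^t\int\psi(z)f(gn_za_{-t})\,dz .$$
For a unit-speed arc $\zeta$ in $\mathbb C$ with $\zeta'(r)=e^{i\theta(r)}$, and for $g\in G$, put
$$g(r,t)=g\,n_{\zeta(r)}m_{\theta(r)}a_{-t}.$$

**Lemma 6.** *Let $f$ have type $j$ and lie in an irreducible subrepresentation. Then $A(t)=A^\psi_tf$ satisfies*
$$2ijA'+\omega_2A=b_1,\qquad\text{and, if } j=0,\qquad A''-\omega_1A=b_2,\tag{5}$$
*where $b_1=A_t^\psi(E_+K_-+K_+E_-)f$ and $b_2=A_t^\psi(K_+K_--E_+E_-)f$.*

*If $\psi\in C^1_c$, then $\|b_1\|_2,\|b_2\|_2\ll\|\nabla\psi\|_1\|f\|_{W^1}$. If $\psi=1_B$ with $B$ as in Theorem 3, and $\zeta$ runs through the positively oriented boundary, then at the point $g$*
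$$b_1(t)=-\int e^{-ij\theta(r)}(E_-f)(g(r,t))\,dr,\qquad b_2(t)=-\int e^{-ij\theta(r)}(K_-f)(g(r,t))\,dr.\tag{6}$$

**Proof.** Since $\partial_tA_t^\psi=A_t^\psi D$, (5) follows from (1). With $z=x+iy$ we have
$$A_t^\psi(E_+u+K_+v)(g)=\int\psi(z)\big(\partial_x[u(gn_za_{-t})]+\partial_y[v(gn_za_{-t})]\big)\,dz .$$
Integration by parts gives the $L^2$ bounds. For $\psi=1_B$, the right side is the boundary integral of $u\sin\theta-v\cos\theta$. Now (6) follows from
$$\mathrm{Ad}(m_\theta)E_-=\cos\theta\,E_--\sin\theta\,K_-,\qquad\mathrm{Ad}(m_\theta)K_-=\sin\theta\,E_-+\cos\theta\,K_-.\qquad∎$$

**Lemma 7.** *Let $\psi$ be supported in $|z|\le2$, with $\|\psi\|_{C^6}\ll1$. For $t\ge0$,*
$$\|A_t^\psi f\|_{W^5}\ll\|f\|_{W^7}\cdot\begin{cases}1+t&\text{if $f$ is tempered},\\ e^{(s-1)t}&\text{if } f\in\mathcal C^s.\end{cases}$$
*For $t\le1$ it suffices that $|\psi|\le1$.*

**Proof.** The last assertion holds because translations by bounded elements are uniformly bounded on $W^5$.

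We first prove the bounds with the norms $L^2,W^2$ in place of $W^5,W^7$. For tempered $f$, (2) gives
$$\|A_t^\psi f\|_2^2\ll\int_{|z|\le4e^t}|\langle\rho(n_z)f,f\rangle|\,dz\ll(1+t)^2\|f\|_{W^2}^2 .$$
On $\mathcal C^s$ we have $\omega_2=0$ and $\omega_1=(s-1)^2$. Solving (5) for the component $f_j$ of type $j$ gives $\|A_t^\psi f_j\|_2\ll e^{(s-1)t}\|f_j\|_{W^1}$. Moreover, $\sum_j\|f_j\|_{W^1}\ll\|f\|_{W^2}$.

Derivatives are handled as in [E3, Lemma 3.4]. For $U$ in the Lie algebra,
$$UA_t^\psi f(g)=e^t\int\psi(z)\big((\mathrm{Ad}(a_tn_{-z})U)f\big)(gn_za_{-t})\,dz.\tag{7}$$
The coordinates of $\mathrm{Ad}(n_{-z})U$ are polynomials in $x,y$, and $\mathrm{Ad}(a_t)$ expands only $E_+$ and $K_+$. The operators $e^tE_+$ and $e^tK_+$ act as $\partial_x$ and $\partial_y$, and can be moved onto the weight. So (7) is a bounded combination of averages of the same form, with at most one more derivative on $\psi$ or $f$. Iterate five times. ∎

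## 4. The Invariant Height Function near the Boundary

Let $B$ be as in Theorem 1, and fix $R$ with $B\subset\{|z|\le R-10\}$. Let $\mathcal W_0$ be the set of points of $\mathbb Z[i]$ within distance $2$ of $B$. For $k\ge1$, let $\mathcal W_k$ be the set of points of $e^{-k}\mathbb Z[i]$ within distance $8e^{-k}$ of $\partial B$. By hypothesis, $\#\mathcal W_k\ll e^k$.

**Lemma 8.** *For each integer $k_0\ge0$ we can write*
$$1_B(z)=\sum_{k=0}^{k_0}\sum_{w\in\mathcal W_k}\psi_{k,w}\big(e^k(z-w)\big),$$
*where $0\le\psi_{k,w}\le1$ and $\psi_{k,w}$ is supported in $|z|\le2$. Moreover, $\|\psi_{k,w}\|_{C^6}\ll1$ when $k<k_0$.*

**Proof.** Put $\chi_{-1}=1$. For $k\ge0$ choose $0\le\chi_k\le1$ equal to $1$ within $e^{-k}$ of $\partial B$, supported within $2e^{-k}$ of $\partial B$, and with derivatives of order $d$ of size $O_d(e^{dk})$. Then $1_B$ is the sum of $1_B\chi_{k_0-1}$ and the functions $1_B(\chi_{k-1}-\chi_k)$, $0\le k<k_0$. The latter are non-negative, and they are smooth because they vanish near $\partial B$. Multiply the piece of level $k\le k_0$ by a smooth partition of unity adapted to $e^{-k}\mathbb Z[i]$. ∎

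Fix $g\in G$ and put $g_{k,w}=gn_wa_{-k}$. Let $\Sigma_t$ be the set of $\eta$ such that $y_\eta(g_{k,w})>1$ for some $k\le t$ and $w\in\mathcal W_k$. The horoball count in the next proof is adapted from [E1, §4.2].

**Lemma 9.** *For $t\ge0$ and $F\ge0$,*
$$\sum_{\eta\in\Sigma_t}e^t\int_{|z|\le R}\big(y_\eta F(\log y_\eta)\big)(gn_za_{-t})\,dz\ll(\mathcal Y(g)+t)\Big(\|F\|_\infty+\sup_I\int_IF\Big),$$
*where $I$ runs over the intervals of length $1+t$.*

**Proof.** Write $v_\eta g=(c,d)$. If $c\neq0$, put $\delta_\eta=|c|^{-2}$ and $z_\eta=-d/c$. Then
$$y_\eta(gn_za_{-t})=\frac1{|c|^2e^{-t}+|cz+d|^2e^t}=\frac{\delta_\eta e^{-t}}{e^{-2t}+|z-z_\eta|^2}.\tag{8}$$
In the upper half-space coordinates $(z,e^{-t})$, the set $\{y_\eta>1\}$ is a ball of diameter $\delta_\eta$ tangent to $\mathbb C$ at $z_\eta$. If $c=0$ it is a half-space. These sets are disjoint.

Call $\eta$ *large* if $c=0$ or $\delta_\eta>1$. The horoball of a large $\eta\in\Sigma_t$ contains a ball of diameter $1$ meeting a fixed bounded set. So $\Sigma_t$ contains $O(1)$ large $\eta$.

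If $\eta\in\Sigma_t$ has $c=0$ or $|z_\eta|>2R$, then it is large, and (8) is $O(e^{-t}y_\eta(g))$ for $|z|\le R$. It contributes $O(\mathcal Y(g)\|F\|_\infty)$.

For any other $\eta$, use polar coordinates about $z_\eta$ and substitute $u=\log y_\eta$. After integrating over the angle,
$$e^ty_\eta\,dz=\pi\delta_\eta\,|du|.\tag{9}$$
The variable $u$ ranges over an interval of length at most $\log(1+9R^2e^{2t})\ll1+t$. It remains to show that $\sum\delta_\eta\ll\mathcal Y(g)+t$ over these $\eta$.

For the large ones, $\delta_\eta\le(1+4R^2)y_\eta(g)$. Suppose next that $e^{-l-1}<\delta_\eta\le e^{-l}$ with $l\ge0$ an integer. Since $\eta\in\Sigma_t$, we have $l\le t$, and $z_\eta$ is within $O(e^{-l})$ of $\partial B$. Disjointness gives $|z_\eta-z_{\eta'}|^2\ge\delta_\eta\delta_{\eta'}$. So there are $O(e^l)$ such $\eta$, and each $l$ contributes $O(1)$. ∎

## 5. Expanding Horocycles in Compact Quotients

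In this section and the next, $\Gamma$ is cocompact. Define
$$P_tu(x)=\int_0^1u(xn_ra_{-t})\,dr .$$
Suppose that $\|u\|_{C^1}\ll1$. Then $P_tP_\tau u=P_{t+\tau}u+O(e^{-t})$, and $P_tu$ is $O(e^t)$-Lipschitz. It is also $O(1)$-Lipschitz along $S$-orbits. Indeed, for $h\in S$ near $1$ we can write $hn_r=n_{h\cdot r}b$ with $b$ lower triangular, and change variables.

The group $G$ acts on Hermitian matrices by $g\cdot v=gvg^*$. We write this action as $gv$, and let $|v|$ be the largest modulus of an entry. The matrix $v_0=\left(\begin{smallmatrix}0&i\\-i&0\end{smallmatrix}\right)$ has stabilizer $S$ and orbit $\{\det=-1\}$. Let $\mathcal Z_V$ be the union of the periodic $S$-orbits of volume at most $V$. Put
$$\mathcal V_V=\{gv_0:\Gamma g\in\mathcal Z_V\},\qquad D_v(g)=|g^{-1}v-v_0|,\qquad d_V(\Gamma g)=\min\Big(1,\inf_{v\in\mathcal V_V}D_v(g)\Big).$$
Then $d_V\asymp\min(1,\mathrm{dist}(\cdot,\mathcal Z_V))$.

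**Proposition 10.** *There is $c>0$ with the following property. If $\int u\,d\mu=0$ and $\|u\|_{W^7}\le1$, then for all $x\in X$, $t\ge0$ and $V\ge2$,*
$$|P_tu(x)|\ll V^{-c}+\big(e^td_V(x)\big)^{-c}.$$

For arithmetic $\Gamma$ this is essentially [LMW, Theorem 1.1]. We follow [LM, LMW] in combining avoidance of periodic orbits with a closing lemma. In the non-arithmetic case, Solan's gap theorem [So] replaces arithmeticity. Instead of a restricted projection theorem we use decoupling directly; for the connection between the two, see [GGW].

### 5.1. A Moment Estimate

**Lemma 11.** *Let $\sigma=(2-s_1)/2$ and $q=6/\sigma$. For $u$ as in Proposition 10 and every $\varepsilon>0$, we have $\|P_tu\|_q\ll_\varepsilon e^{(\varepsilon-3/q)t}$.*

**Proof.** We use cone decoupling [BD, Theorem 1.2], combined with Hölder's inequality, in the following form. Divide $[0,1]$ into $k$ equal intervals $I$. Suppose that $\Psi_I\in L^q(\mathbb R^3)$ has Fourier support within $O(k^{-2})$ of
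$$\{\xi(1,r,r^2):\ r\in I,\ \tfrac12\le|\xi|\le2\}.$$
Since $q\ge6$,
$$\Big\|\sum_I\Psi_I\Big\|_q^q\ll_\varepsilon k^{q-4+\varepsilon}\sum_I\|\Psi_I\|_q^q.\tag{10}$$

Put $L=e^t$ and $\mathcal S_Lu(x)=L^{-1}\int_0^Lu(xn_r)\,dr$. Then $\|P_tu\|_q=\|\mathcal S_Lu\|_q$. We may assume that $\varepsilon$ is small.

*Step 1.* Suppose that $\|u\|_{C^1}\le1$, and that every function $y\mapsto u(xn_{iy})$ has Fourier support in $\frac12\le|\xi|\le2$. For $w\in\mathbb R^3$ put
$$w(r)=w_0+w_1r+w_2r^2,\qquad g_w=\exp(w_0K_++w_1J-w_2K_-),$$
$$F_I(x,w)=\int_Iu(xn_{r+iw(r)}a_{-t})\,dr .$$
For small $w$, the upper right entry of $n_{-r}g_wn_r$ is $iw(r)+O(|w|^2)$. Hence, for $|w|\le L^{-1/2}$,
$$g_wn_ra_{-t}=n_{r+iw(r)}a_{-t}\big(1+O(|w|+L|w|^2)\big).$$
Right translation by $g_w$ preserves $\mu$. So, for every interval $I\subset[0,1]$,
$$\|F_I(\cdot,w)\|_q=|I|\Big(\|\mathcal S_{|I|L}u\|_q+O(|w|+L|w|^2)\Big).\tag{11}$$
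For $|w|>L^{-1/2}$ this holds trivially.

Let $\chi\neq0$ be a Schwartz function on $\mathbb R^3$ with compact Fourier support, and take $k=\lceil L^{1/6}\rceil$. Once frequencies are divided by $L$, the functions $w\mapsto\chi(L^{2/3}w)F_I(x,w)$ satisfy the hypothesis of (10). Integrate (10) over $x$, and use (11) on both sides. This gives
$$\|\mathcal S_Lu\|_q\le C_\varepsilon k^{\varepsilon/2-3/q}\|\mathcal S_{L/k}u\|_q+C_\varepsilon L^{-1/3}.$$
We have $3/q<1/3$, and $C_\varepsilon k^{-\varepsilon/2}\le\frac12$ for large $L$. Induction on the scale yields $\|\mathcal S_Lu\|_q\ll_\varepsilon L^{\varepsilon-3/q}$.

*Step 2.* Let $u$ be as in the statement. Take a Schwartz function $\phi$ on $\mathbb R$ with $\hat\phi=1$ on $[-1,1]$ and $\hat\phi$ supported in $[-2,2]$. Put
$$Q_R=\int\phi(y)\rho(n_{iRy})\,dy,\qquad Q_R'=\int\phi(y)\rho(n_{Ry})\,dy.$$
Then $Q_Ru=u+O(R)$, and $\mathcal S_LQ_R'=\mathcal S_L+O(R/L)$ as operators on $L^\infty$. Let $R_1\asymp L^{1/2}$ be a power of $2$. Telescoping over the powers of two $R\in[1/R_1,R_1)$ gives
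$$\mathcal S_Lu=\sum_R\mathcal S_LQ_R'(Q_R-Q_{2R})u+\mathcal S_LQ'_{R_1}Q_{R_1}u+O(L^{-1/2}).$$
The term indexed by $R$ has the same $L^q$ norm as $\mathcal S_{L/R}u_R$, where
$$u_R=R^{-1}A^\psi_{\log R}u,\qquad\psi(x+iy)=\phi(x)\big(\phi(y)-\tfrac12\phi(y/2)\big).$$
The function $u_R$ has the Fourier support required in Step 1.

For $R\ge1$, Lemma 7, a partition of unity and the embedding $W^5\subset C^1$ give $\|u_R\|_{C^1}\ll R^{-\sigma}$. In the same way, $\|Q'_{R_1}Q_{R_1}u\|_\infty\ll L^{-\sigma/2}=L^{-3/q}$.

For $R<1$ we have $\|u_R\|_{C^1}\ll1$. Indeed, a derivative costs a factor $O(1/R)$ in (7). This factor is regained because $n_za_{-\log R}=a_{-\log R}n_{Rz}$ and all moments of $\psi$ vanish.

Apply Step 1 to each $u_R$ and sum the two geometric series. ∎

### 5.2. Periodic Orbits

Part (a) of the next lemma uses a Margulis function, as in [MO]. Part (b) is the linearization argument of [DM].

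**Lemma 12.** *There is $C_0$ such that the following hold for all $V\ge2$ and $g\in G$.*

*(a) At most one $v\in\mathcal V_V$ has $D_v(g)<V^{-C_0}$.*

*(b) Let $t\ge0$ and $\delta>0$. For $r\in[0,1]$ outside a set of measure $O((V^{C_0}\delta)^{1/2})$, every $v\in\mathcal V_V$ with $D_v(gn_ra_{-t})\le\delta$ satisfies $D_v(g)\ll e^{-t}$.*

**Proof.** Write $g^{-1}v=\alpha v_0+w$, with $\alpha\in\mathbb R$ and $w$ real symmetric. This splitting is $S$-invariant, and $\alpha^2=1+\det w$. So $D_v(g)\asymp|w|$ when $\alpha>0$ and $|w|\ll1$. The upper left entry of $a_tn_{-r}w$ is
$$e^t(w_{11}-2w_{12}r+w_{22}r^2).\tag{12}$$

(a) Let $Z$ be a union of at most two orbits in $\mathcal Z_V$. For $\Gamma g\in Z$, let $\Phi(\Gamma g)=\sum|w|^{-1/3}$, summed over the $v$ belonging to $Z$ with $\alpha>0$ and $0<|w|<1$. As $Z$ is a compact submanifold, $\Phi$ is bounded.

Only $O(V)$ of the vectors belonging to $Z$ have $g^{-1}v$ in a given bounded set. This is because each accounts for a unit ball of $Z$, with bounded multiplicity. By (12),
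$$\int_0^1|a_tn_{-r}w|^{-1/3}dr\ll e^{-t/3}|w|^{-1/3}.$$
For a large fixed $t$ we therefore have $P_t\Phi\le\frac12\Phi+O(V)$. Integration over $Z$ gives $\int_Z\Phi\ll V^2$.

If a small $w$ occurs at one point, then $\Phi\gg|w|^{-1/3}$ on a unit ball of $Z$. Hence $|w|\gg V^{-6}$. Now suppose that two vectors violate (a). Move $g$ by $O(V^{-C_0})$ so that $gv_0$ is one of them. For large $C_0$, the other contradicts this lower bound.

(b) If $D_v(gn_ra_{-t})<V^{-C_0}$ for all $r\in[0,1]$, then $\alpha>0$, and (12) gives $D_v(g)\ll e^{-t}$. For any other $v$, each component $I$ of $\{r\in[0,1]:D_v(gn_ra_{-t})<V^{-C_0}\}$ has an endpoint where equality holds. The entries of $a_tn_{-r}g^{-1}v-v_0$ are polynomials in $r$ of degree at most $2$. By Remez's inequality, the part of $I$ where $D_v\le\delta$ has measure $O((V^{C_0}\delta)^{1/2}|I|)$. All these intervals are disjoint, by (a). ∎

For $x=\Gamma g$ put $\Lambda_x=S\cap g^{-1}\Gamma g$. An arithmetic lattice is *congruence* if it contains a principal congruence subgroup of the norm one group $\mathcal O^1$ of an order in its quaternion algebra. Every arithmetic $\Gamma$ has finite index in a congruence lattice. One may take $\Gamma\mathcal O^1$, where $\mathcal O$ is the order generated by the squares of elements of $\Gamma$; this order is normalized by $\Gamma$.

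**Lemma 13.** *Let $\Gamma$ be non-arithmetic or congruence. There is $c_0>0$ such that, for all $x\in X$, $t\ge0$ and $\phi_1,\phi_2\in W^1(\Lambda_x\backslash S)$,*
$$\langle\rho(a_{-t})\phi_1,\phi_2\rangle=\frac{\int\phi_1\int\overline{\phi_2}}{\mathrm{vol}(\Lambda_x\backslash S)}+O\big(e^{-c_0t}\|\phi_1\|_{W^1}\|\phi_2\|_{W^1}\big).$$
*The main term is read as $0$ if the volume is infinite.*

**Proof.** The non-tempered irreducible unitary representations of $S$ are spherical. So it suffices to bound the Laplace spectrum of $\Lambda_x\backslash\mathbb H^2$, apart from constant functions, uniformly away from zero. If $\Lambda_x$ has critical exponent $\delta$, the bottom of this spectrum is $\delta(1-\delta)$ for $\delta\ge\frac12$, and $\frac14$ otherwise [Su].

Let $\Gamma$ be non-arithmetic. By [So, Theorem 1.2], there is $\varepsilon_\Gamma>0$ such that each $\Lambda_x$ is a lattice or has $\delta\le1-\varepsilon_\Gamma$. By [BFMS, MM], there are only finitely many periodic orbits. This gives the bound.

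Let $\Gamma$ be congruence. If $\Lambda_x$ is elementary, then $\delta\le\frac12$. Otherwise it is an arithmetic Fuchsian lattice attached to a quaternion subalgebra [MR, §9.5], and it inherits the congruence property from $\Gamma$. Its first positive eigenvalue is then at least $3/16$ (see [Vi]). ∎

Let $\mathcal B_\delta\subset G$ be the $\delta$-neighbourhood of the unit ball of $S$.

**Lemma 14.** *There are $C_1,c_1>0$ with the following property. If $V\ge2$, $\delta>0$ and $d_V(x)\ge V^{C_1}\delta$, then for every $y\in X$ the set*
$$\mathcal R=\{r\in[0,1]:xn_ra_{-\log V}\in y\mathcal B_\delta\}$$
*has measure $O(V^{-c_1})$.*

**Proof.** After conjugation, $\Gamma$ has entries in a number field [MR, Chapter 3]. Write $x=\Gamma g$ with $g$ bounded, put $h_r=n_ra_{-\log V}$, and fix $r_0\in\mathcal R$. For $r\in\mathcal R$ there is $\gamma_r\in\Gamma$ with
$$\gamma_rgh_r=gh_{r_0}b_r,$$
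where $b_r$ is within $O(\delta)$ of a bounded element of $S$. Thus $\|\gamma_r\|\ll V$ and $|(\gamma_r-1)gv_0|\ll V\delta$.

Since $\Gamma$ is cocompact, $\gamma_r$ has word length $O(\log V)$. So the real $4\times4$ matrices $\gamma_r-1$ have entries of height $V^{O(1)}$ in a fixed number field. Choose a maximal independent set among all their rows. By Liouville's inequality, its non-zero minors have modulus at least $V^{-O(1)}$. By Cramer's rule, some vector within $V^{O(1)}\delta$ of $gv_0$ is fixed by every $\gamma_r$.

Take $C_1$ large. After rescaling, this vector is $g'v_0$ with $\|g'-g\|\le V^{O(1)}\delta$. The point $x'=\Gamma g'$ is not in $\mathcal Z_V$, so $\Lambda=\Lambda_{x'}$ has covolume greater than $V$. Also $\lambda_r=g'^{-1}\gamma_rg'$ lies in $\Lambda$, and
$$h_{r_0}^{-1}\lambda_rh_r=b_r+O(V^{O(1)}\delta)=O(1).$$
If $\Gamma$ is arithmetic, replace $\Lambda$ by the corresponding group for a fixed congruence lattice containing $\Gamma$. Its covolume is still $\gg V$.

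Consider the points $\Lambda n_rb$ with $r\in\mathcal R$ and $b\in S$ lower triangular and close to $1$. The injectivity radius of $\Lambda\backslash S$ is bounded below uniformly, so these points form a set of volume $\gg|\mathcal R|$. This set lies in a bounded ball about $\Lambda e$, and its translate by $a_{-\log V}$ lies in a bounded ball about $\Lambda h_{r_0}$. Lemma 13, applied to smooth majorants of the two balls, gives $|\mathcal R|\ll V^{-1}+V^{-c_0}$. ∎

**Proof of Proposition 10.** Put $C_2=C_0+C_1+1$. It suffices to prove $P_tu(x)\ll V^{-c}$, for some $c>0$, when $V$ is large and $e^td_V(x)\ge V^{C_2+2}$. In general, we can replace $V$ by $\min\{V,(e^td_V(x))^{1/(C_2+2)}\}$, which does not decrease $d_V$, and then reduce $c$.

Let $\delta=V^{-C_2}$, and write $t=t_1+\log V+t_2$ with $e^{-t_2}=\delta$. Then $e^{t_1}\ge e^{t_1}d_V(x)\ge V$, and
$$P_tu=P_{t_1}P_{\log V}P_{t_2}u+O(1/V).$$
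By Lemma 12(b), the point $x_1=xn_ra_{-t_1}$ satisfies $d_V(x_1)\ge V^{-C_0-1}=V^{C_1}\delta$, except for a set of $r$ of measure $O(V^{-1/2})$.

Fix such an $x_1$, and put $\vartheta=V^{-c_1/12}$. Choose $r$ uniformly in $[0,1]$. Choose $b$ uniformly in the $\vartheta\delta$-neighbourhood of the $\vartheta$-ball of $S$, which has volume $\asymp\vartheta^6\delta^3$. By Lemma 14, the point $x_1n_ra_{-\log V}b$ has density $O(\vartheta^{-6}\delta^{-3}V^{-c_1})$. Translation by $b$ changes $P_{t_2}u$ by $O(\vartheta)$. By Hölder's inequality and Lemma 11,
$$|P_{\log V}P_{t_2}u(x_1)|\ll\vartheta+\big(\vartheta^{-6}\delta^{-3}V^{-c_1}\big)^{1/q}\delta^{3/q-\varepsilon}=\vartheta+V^{C_2\varepsilon-c_1/(2q)}.$$
Take $\varepsilon$ small. ∎

## 6. Boundary Integrals

Let $c$ be as in Proposition 10. A curve may stay close to periodic orbits for arbitrarily long times, so its averages need not decay uniformly in the base point. They are nevertheless bounded in $L^1(dt)$, provided that
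$$|P_tu(x)|\ll V(1+t)^{-2-2/c}\qquad(V\ge2,\ x\in\mathcal Z_V,\ t\ge0).\tag{13}$$

**Proposition 15.** *Let $\zeta:[0,L]\to\mathbb C$ be a unit-speed $C^2$ arc, and let $\|\varrho\|_{C^1}\le1$. Suppose that $\int u\,d\mu=0$, that $\|u\|_{W^7}\le1$, and that (13) holds. Then, uniformly in $g\in G$,*
$$\int_0^\infty\Big|\int_0^L\varrho(r)\,u(g(r,t))\,dr\Big|\,dt\ll_\zeta1 .$$

**Proof.** Extend $\zeta$ beyond its endpoints. For $0\le r'\le1$ and $0\le\tau\le t$, Taylor's formula gives
$$g(r+e^{-t}r',t+\tau)=g(r,t)\,n_{r'}a_{-\tau}\big(1+O(e^{\tau-t})\big).\tag{14}$$
So the inner integral at time $3t/2$ equals $\int\varrho(r)P_{t/2}u(g(r,t))\,dr+O(e^{-t/2})$. We may restrict to $t\ge t_0$, for a large constant $t_0$.

*Step 1: a pointwise bound.* Let $V$ run through $2,4,8,\dots$, and put $\varphi_V(\xi)=\min(\xi,V^{-c})1_{\xi\le V}$. We claim that
$$|P_{t/2}u(x)|\ll t^{-2}+\sum_{V\le t^{2/c}}\varphi_V\big(e^{t/2}d_V(x)\big).\tag{15}$$
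If $e^{t/2}d_V(x)>V$ for all $V\le t^{2/c}$, apply Proposition 10 with the largest such $V$. Otherwise, take the least $V$ with $e^{t/2}d_V(x)\le V$. Proposition 10 with $V/2$ gives the bound $O(V^{-c})$, which is trivial if $V=2$. Comparison with a nearest point of $\mathcal Z_V$, together with (13), gives the bound $O(t^{-2}+e^{t/2}d_V(x))$. This proves (15).

*Step 2: the contribution of one vector.* Fix $V$, and let $l_0=C\log V$ with $C$ a large constant. For an integer $l\ge l_0$, say that $r$ *visits* $v\in\mathcal V_V$ at time $l$ if $D_v(g(r,l))\le e^{-l/6}$. Let $\mathcal N(r)$ be the number of vectors that $r$ ever visits.

Suppose that the term $V$ of (15) is non-zero at $x=\Gamma g(r,t)$. Then $t\ge V^{c/2}$, and $d_V(x)=D_v(g(r,t))\le Ve^{-t/2}$ for some $v$. If $t_0$ is large in terms of $C$, it follows that $r$ visits $v$ at time $\lfloor t\rfloor$.

For fixed $r$ and $v$, the function $e^{t/2}D_v(g(r,t))$ is the maximum of constant multiples of $e^{3t/2}$, $e^{t/2}$ and $e^{-t/2}$. Hence
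$$\int_0^\infty\varphi_V\big(e^{t/2}D_v(g(r,t))\big)\,dt\ll\int_0^\infty\varphi_V(\xi)\,\frac{d\xi}\xi\ll V^{-c}\log V.$$
So the total contribution of $V$ is $O\big(V^{-c}\log V\int_0^L\mathcal N(r)\,dr\big)$.

*Step 3: the number of vectors.* By Lemma 12(a), at most one vector is visited at each time. Let $l\ge2l_0$ and $l'=\lfloor3l/4\rfloor$. Cover $[0,L]$ by consecutive intervals $r_0+e^{-l'}[0,1]$. If $r=r_0+e^{-l'}r'$ visits $v$ at time $l$, then (14) gives
$$D_v\big(g(r_0,l')n_{r'}a_{-(l-l')}\big)\ll e^{-l/6}.$$
By Lemma 12(b), this forces $D_v(g(r_0,l'))\ll e^{-l/4}$, unless $r'$ lies in a set of measure $O(e^{-l/24})$ that does not depend on $v$. By (14) with $\tau=0$, we then have $D_v(g(r,l'))\ll e^{-l/4}$. So $r$ has already visited $v$ at time $l'$.

Thus the set of $r$ that visit a new vector at time $l$ has measure $O(e^{-l/24})$. It follows that $\int\mathcal N\ll l_0+1\ll\log V$. Since $\sum_VV^{-c}\log^2V$ converges, the proof is complete. ∎

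**Lemma 16.** *Condition (13) holds in each of the following cases.*

*(a) $\Gamma$ is non-arithmetic or congruence, $\|u\|_{C^1}\le1$, and $u$ has mean zero on every periodic $S$-orbit.*

*(b) $u=H^ku_0$, where $k=\lceil6+6/c\rceil$ and $\|u_0\|_{C^{k+3}}\le1$.*

**Proof.** Let $Z$ be a periodic orbit of volume at most $V$, and let $x\in Z$. We may assume that $t$ is large.

(a) Smooth the endpoints of the horocycle segment at scale $\vartheta$, and thicken it by $\vartheta$ in the lower triangular directions of $S$. Lemma 13 gives $|P_tu(x)|\ll\vartheta+\vartheta^{-O(1)}V^{1/2}e^{-c_0t}$. Take $\vartheta$ to be a small power of $e^{-t}$.

(b) Give $Z$ its invariant probability measure, and regard $F(t)=P_tu_0$ as an element of $L^2(Z)$. Then $F^{(i)}=(-1)^iP_tH^iu_0$. The Casimir operator $\Omega=H^2-H+E_+E_-$ of $S$ is symmetric and commutes with $P_t$. Put $\mathcal L=\partial_t^2+\partial_t-\Omega$. Since $P_tE_+u'=O(e^{-t}\|u'\|_\infty)$ for any smooth $u'$, we have $\mathcal LF^{(i)}=O(e^{-t})$ for $i\le k$.

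If $U(t)$ is smooth and compactly supported in $t$, the symmetry of $\Omega$ gives
$$\mathrm{Re}\int\langle\mathcal LU,U'\rangle\,dt=\int\|U'\|^2\,dt.$$
Hence $\|U'\|\le\|\mathcal LU\|$ in $L^2(\mathbb R\times Z)$.

Take intervals $t\in I\subset I'\subset[t/2,2t]$, with $|I|\asymp t$ and $\mathrm{dist}(I,\partial I')\asymp t$. Apply the last inequality to $F^{(i)}$ times a cut-off adapted to these intervals. Writing $\|\cdot\|_I$ for the norm of $L^2(I\times Z)$, we obtain
$$\|F^{(i+1)}\|_I\ll t^{-1}\big(\|F^{(i)}\|_{I'}+\|F^{(i+1)}\|_{I'}\big)+e^{-t/4}\qquad(0\le i\le k).$$
Start from the trivial bound $O(t^{1/2})$, and iterate on nested intervals. After $d\le k$ steps, the derivatives of orders $d,\dots,k+1$ have norm $O(t^{1/2-d})$. Taking $d=k$ gives $\|F^{(k)}(t)\|_{L^2(Z)}\ll t^{1/2-k}$.

The function $F^{(k)}(t)=\pm P_tu$ is bounded and $O(1)$-Lipschitz on the three-dimensional space $Z$. Therefore $|P_tu(x)|^5\ll Vt^{1-2k}$, which implies (13). ∎

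## 7. Proofs of the Theorems

### 7.1. Proof of Theorem 1

Orthogonal projections onto invariant subspaces do not increase Sobolev norms. So we may assume that $f$ is tempered or lies in some $\mathcal C^s$. Let $p=\Gamma g$. Lemma 8 with $k_0=\lfloor T\rfloor$ gives
$$e^T|B|\,\mathcal E_T(f,p)=\sum_{k\le T}e^{-k}\sum_{w\in\mathcal W_k}\big(A^{\psi_{k,w}}_{T-k}f\big)(g_{k,w}).\tag{16}$$

Let $f$ be tempered, and apply (4) to each function $A^{\psi_{k,w}}_{T-k}f$. By Lemma 7 and $\#\mathcal W_k\ll e^k$, the error terms add up to $O((1+T)^2\|f\|_{W^7})$.

Taking constant terms commutes with right translations. The rescaled weights are non-negative and sum to $1_B$. So the constant terms contribute at most
$$\sum_{\eta\in\Sigma_T}e^T\int_B|f_\eta(gn_za_{-T})|\,dz\ll(\mathcal Y(p)+T)(1+T)^{1/2}\|f\|_{W^3}.$$
Here we used Lemmas 5 and 9 and the Cauchy–Schwarz inequality. This proves the theorem for tempered $f$.

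Now let $f\in\mathcal C^s$. We have $y_\eta(gn_za_{-k})\asymp y_\eta(g_{k,w})$ for $|z-w|\le e^{-k}/2$. So Lemma 9, with $t=k$ and $F=1$, gives
$$e^{-k}\sum_{w\in\mathcal W_k}\mathcal Y(g_{k,w})\ll(1+k)^2\mathcal Y(p).$$
By (3), Lemma 7 and Hölder's inequality, (16) is
$$\ll\|f\|_{W^7}\sum_{k\le T}e^{(s-1)(T-k)}(1+k)^2\mathcal Y(p)^{2-s}\ll\|f\|_{W^7}\,e^T\big(e^{-T}\mathcal Y(p)\big)^{2-s}.$$
Finally, $\xi^{2-s}\le\xi^{2-s_1}+\xi$ for all $\xi>0$. ∎

### 7.2. Proof of Theorem 2

(a) The polynomial $x^3-4x+1$ has discriminant $229$, and its splitting field is totally real with Galois group $S_3$. Let $\sigma$ be the two-dimensional irreducible representation of this group. Its restriction to the Galois group of $\mathbb Q(i)$ is irreducible and dihedral. By [JL, §12], it corresponds to a cuspidal automorphic representation of $\mathrm{GL}(2)$ over $\mathbb Q(i)$. The newform is a cusp form on $\mathbb H^3$ of eigenvalue $1$ for a congruence subgroup, with expansion
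$$\phi(z,r)=\sum_{0\neq\xi\in\mathbb Z[i]}\lambda(\xi)\,rK_0(2\pi|\xi|r)\,e^{2\pi i\,\mathrm{Re}(\xi z)}.$$
Here $\lambda(\xi)$ is the coefficient of the ideal $(\xi)$ in the Artin $L$-function, and $K_0$ is the Bessel function.

Let $\chi=\chi_{-4}\det\sigma$. This is an odd primitive quadratic character modulo $q=916$. Put
$$f(z,r)=\sum_{a=1}^q\chi(a)\sum_{b=0}^{a-1}\phi(z+b/q,r),\qquad B=[0,1/q]\times[0,1].$$
Then $f$ is a cusp form of eigenvalue $1$ for a smaller congruence subgroup $\Gamma$, so it is tempered. Integration in $\mathrm{Im}\,z$ retains only the $\xi\in\mathbb Z$. Since $\sum_a\chi(a)\sin(2\pi na/q)=\sqrt q\,\chi(n)$, we get
$$\int_Bf(z,r)\,dz=\frac{\sqrt q}\pi\,r\sum_{n\ge1}\frac{\lambda(n)\chi(n)}nK_0(2\pi nr).\tag{17}$$

Let $l\nmid q$ be prime, and let $\alpha,\beta$ be the eigenvalues of $\sigma(\mathrm{Frob}_l)$. Put $h_k(\alpha,\beta)=\sum_{i=0}^k\alpha^i\beta^{k-i}$. Then $\lambda(l^k)=h_k(\alpha,\beta)^2$ if $l$ splits in $\mathbb Q(i)$, and $\lambda(l^k)=h_k(\alpha^2,\beta^2)$ if $l$ is inert. In both cases,
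$$\sum_{k\ge0}\lambda(l^k)x^k=\frac{1+\chi(l)x}{(1-\alpha^2x)(1-\alpha\beta x)(1-\beta^2x)}.$$
We have $\mathrm{Sym}^2\sigma=1\oplus\sigma$. Omitting the Euler factors at $2$ and $229$, we obtain
$$\mathcal D(s):=\sum_{n\ge1}\frac{\lambda(n)\chi(n)}{n^s}=\frac{\zeta(s)}{\zeta(2s)}L(s,\chi)L(s,\sigma\otimes\chi).$$
The last two factors are entire Hecke $L$-functions, non-zero at $s=1$. So in $\mathrm{Re}\,s\ge3/4$ the function $\mathcal D$ has polynomial growth, and its only singularity is a simple pole at $1$, with residue $c'\neq0$.

By Mellin inversion, the sum in (17) is
$$\frac1{8\pi i}\int_{(1)}\mathcal D(1+s)\,\Gamma(s/2)^2(\pi r)^{-s}\,ds,$$
where $\Gamma(\cdot)$ is the gamma function. Take $r=e^{-T}$ and move the contour to $\mathrm{Re}\,s=-1/4$. The triple pole at $0$ gives $c'T^2/2+O(1+T)$. This proves (a).

(b) As $\partial B$ is a null set, $B$ contains a disc, with centre $z_0$ say. Fix a cusp $\eta$. In the notation of (8), choose $p=\Gamma g$ with $z_\eta=z_0$ and $y_\eta(g)=Y$. Then $\mathcal Y(p)=Y$ and $\delta_\eta=(1+|z_0|^2)Y$.

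Take $0\le\phi\in C_c^\infty(0,1)$ with integral $1$, and put
$$f=\mathcal Y\,F(\log\mathcal Y),\qquad F(u)=T^{-1/2}\phi\big((u-\log Y)/T\big).$$
In the cusps, $\log\mathcal Y$ has bounded derivatives of every positive order, and its distribution is $\asymp e^{-2u}du$. Hence $\|f\|_{W^\ell}\ll_\ell1$ and $\int f\,d\mu\ll1/Y\le e^{-T}Y$.

For large $T$, the values of $\log y_\eta(gn_za_{-T})$ on the disc cover the support of $F$. Since $f\ge0$, (9) gives $\int_Bf(pn_za_{-T})\,dz\ge\pi\delta_\eta e^{-T}T^{1/2}$. This proves (b). ∎

### 7.3. Proof of Theorem 3

Choose an orthonormal basis of $L^2(X)$ in which each vector lies in one irreducible subrepresentation, one $K$-type and one type $j$. These vectors are eigenfunctions of an elliptic operator on the compact manifold $X$. By Weyl's law, it suffices to prove the expansion for each non-constant basis vector $f$, with constants that are polynomial in its eigenvalue. The implied constants below are of this kind. Under (ii), only $j=0$ occurs.

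Put $A(t)=A^{1_B}_tf(p)=e^t|B|\mathcal E_t(f,p)$. The values $A(0)$ and $A'(0)$ are $O(1)$. By (6), so are $b_1$, $b_2$ and their derivatives of any fixed order.

*Case 1: $j\neq0$.* Here (i) holds. The function $E_-f$ has mean zero for every $S$-invariant probability measure. By (6), Lemma 16(a) and Proposition 15, $\int_0^\infty|b_1|\,dt=O(1)$. Since $\omega_2$ is real, the first equation in (5) gives $A=O(1)$.

*Case 2: $j=0$ and $f\in\mathcal C^s$.* Put $\sigma=\sqrt{\omega_1}=s-1$. The second equation in (5) gives
$$A(t)=c_+e^{\sigma t}+c_-e^{-\sigma t}-\frac1{2\sigma}\int_0^\infty e^{-\sigma|t-\tau|}b_2(\tau)\,d\tau,\qquad c_\pm=O(1).\tag{18}$$
So $A(t)=c_+e^{(s-1)t}+O(1)$. This accounts for the terms $c_s(f,p)$.

*Case 3: $j=0$ and $n\neq0$.* Then $n$ is even, so $n\ge2$. If $|\nu|\ge1$, then $|\omega_2|\ge1$ and $A=b_1/\omega_2=O(1)$. Otherwise $\omega_1\ge3/4$, and (18) holds with $\sigma=\sqrt{\omega_1}$. Theorem 1 shows that $A$ grows at most polynomially. So $c_+=0$ and $A=O(1)$.

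*Case 4: $j=n=0$ and $\nu=2i\beta\neq0$, with $\beta$ real.* The spectrum is discrete, so $|\beta|\gg_\Gamma1$. By (5),
$$A(T)=O(1)+\beta^{-1}\int_0^T\sin\big(\beta(T-t)\big)\,b_2(t)\,dt .$$
Integrate by parts $k$ times, with $k$ as in Lemma 16(b). Up to sign, $b_2^{(k)}$ is the boundary integral of $H^kK_-f$. By Lemma 16(b) and Proposition 15, its $L^1$ norm is $O(1)$. Hence $A=O(1)$.

*Case 5: $j=n=\nu=0$.* Then $\kappa\ge1$, so (i) holds. We have $A''=b_2$, and hence $A=O((1+T)^2)$. Suppose that $\kappa=1$. We claim that $K_-f$ has mean zero on every periodic orbit $Z$. Granting this, Lemma 16(a) and Proposition 15 give $\int_0^\infty|b_2|\,dt=O(1)$, and therefore $A=O(1+T)$.

To prove the claim, let $\phi$ be the spherical vector of the representation. The function $\Phi(g)=\int_Z\rho(g)\phi$ is an $S$-invariant eigenfunction on $\mathbb H^3$. So it depends only on the signed distance $d$ to the plane preserved by $S$, and
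$$\Phi''+2\tanh(d)\,\Phi'+\Phi=0.$$
The value $\Phi'(0)$ is proportional to the flux of $\phi$, which vanishes. Thus $\Phi$ is even in $d$.

The element $m_\pi$ reverses the sign of $d$, so $\Phi(m_\pi g)=\Phi(g)$. Differentiating in $g$, we get $\int_Z\rho(m_\pi)h=\int_Zh$ for every $K$-finite vector $h$ of the representation. Since $\rho(m_\pi)K_-f=-K_-f$, the claim follows. This completes the proof of the expansion.

*Lower bound for $\kappa\le1$.* Realize a spherical principal series occurring in $L^2(X)$ on $L^2(\mathbb C)$. In this model $n_z$ acts by translation, and $a_{-T}$ sends $v$ to $e^Tv(e^T\cdot)$, up to a constant of modulus one. If $f$ corresponds to $v$ and $B$ is the unit disc, then
$$\sup_p|A^{1_B}_Tf(p)|\ge\|A_T^{1_B}f\|_2=\big\|1_B*e^{2T}v(e^T\cdot)\big\|_{L^2(\mathbb C)}.$$
If $v\in C_c^\infty(\mathbb C)$ is radial with integral $1$, the right side tends to $\sqrt\pi$. This settles $\kappa=0$. If $\kappa=1$, take the spherical vector $v=(1+|z|^2)^{-1}$ of $\mathcal P^{(0,0)}$. The convolution is then $\gg T$ on $|z|\le\frac12$.

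*Lower bound for $\kappa=2$.* Let $f$ be an eigenfunction of eigenvalue $1$ with non-zero flux through the surface of a periodic orbit $Z$. Its normal derivative is $K_+f$. This equals $-K_-f$, because $K_++K_-\in\mathfrak{su}(2)$. So $\int_ZK_-f\neq0$.

On the unit circle, $n_{\zeta(r)}m_{\theta(r)}=m_rn_1m_{\pi/2}$. Let $g_0\in G$ represent the map $x\mapsto(2+ix)/(2-ix)$, with the sign chosen so that $g_0^{-1}n_1m_{\pi/2}$ is lower unipotent. Since $g_0$ maps $\mathbb R\cup\{\infty\}$ onto the unit circle, the elements $k_r=g_0^{-1}m_rg_0$ form a maximal compact subgroup of $S$. Choose $p=\Gamma g$ with $pg_0\in Z$. Then
$$\Gamma g(r,t)=pg_0\,k_ra_{-t}\big(1+O(e^{-t})\big).$$
Large circles equidistribute in $Z$ [EM], and $K_-f$ is invariant under $k_{2\pi}=-1$. By (6), $b_2(t)$ tends to a non-zero limit $b$. Since $A''=b_2$, we conclude that $A(T)\sim bT^2/2$. ∎

## References

[BFMS] U. Bader, D. Fisher, N. Miller, M. Stover, *Arithmeticity, superrigidity, and totally geodesic submanifolds*, Ann. of Math. 193 (2021).

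[BD] J. Bourgain, C. Demeter, *The proof of the $l^2$ decoupling conjecture*, Ann. of Math. 182 (2015).

[Bu] M. Burger, *Horocycle flow on geometrically finite surfaces*, Duke Math. J. 61 (1990).

[CHH] M. Cowling, U. Haagerup, R. Howe, *Almost $L^2$ matrix coefficients*, J. Reine Angew. Math. 387 (1988).

[DM] S. G. Dani, G. A. Margulis, *Limit distributions of orbits of unipotent flows and values of quadratic forms*, Adv. Soviet Math. 16 (1993).

[E1] S. Edwards, *On the rate of equidistribution of expanding horospheres in finite-volume quotients of* $\mathrm{SL}(2,\mathbb C)$, arXiv:1512.02373.

[E2] S. Edwards, *On the rate of equidistribution of expanding translates of horospheres in $\Gamma\backslash G$*, Comment. Math. Helv. 96 (2021).

[E3] S. Edwards, *Expanding translates of horospheres and the decay of matrix coefficients*, arXiv:2612.50748.

[EM] A. Eskin, C. McMullen, *Mixing, counting, and equidistribution in Lie groups*, Duke Math. J. 71 (1993).

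[FF] L. Flaminio, G. Forni, *Invariant distributions and time averages for horocycle flows*, Duke Math. J. 119 (2003).

[GGW] S. Gan, S. Guo, H. Wang, *A restricted projection problem for fractal sets in $\mathbb R^n$*, arXiv:2211.09508.

[JL] H. Jacquet, R. P. Langlands, *Automorphic Forms on* GL(2), Lecture Notes in Math. 114, Springer, 1970.

[KM] D. Kleinbock, G. A. Margulis, *Bounded orbits of nonquasiunipotent flows on homogeneous spaces*, Amer. Math. Soc. Transl. Ser. 2, 171 (1996).

[La] R. P. Langlands, *On the Functional Equations Satisfied by Eisenstein Series*, Lecture Notes in Math. 544, Springer, 1976.

[LM] E. Lindenstrauss, A. Mohammadi, *Polynomial effective density in quotients of $\mathbb H^3$ and $\mathbb H^2\times\mathbb H^2$*, Invent. Math. 231 (2023).

[LMW] E. Lindenstrauss, A. Mohammadi, Z. Wang, *Effective equidistribution for some one parameter unipotent flows*, arXiv:2211.11099.

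[MR] C. Maclachlan, A. W. Reid, *The Arithmetic of Hyperbolic 3-Manifolds*, Springer, 2003.

[MM] G. A. Margulis, A. Mohammadi, *Arithmeticity of hyperbolic 3-manifolds containing infinitely many totally geodesic surfaces*, Ergodic Theory Dynam. Systems 42 (2022).

[MO] A. Mohammadi, H. Oh, *Isolations of geodesic planes in the frame bundle of a hyperbolic 3-manifold*, arXiv:2002.06579.

[Sö] A. Södergren, *On the uniform equidistribution of closed horospheres in hyperbolic manifolds*, Proc. London Math. Soc. 105 (2012).

[So] O. N. Solan, *Critical exponent gap and leafwise dimension*, arXiv:2404.00700.

[St] A. Strömbergsson, *On the deviation of ergodic averages for horocycle flows*, J. Mod. Dyn. 7 (2013).

[Su] D. Sullivan, *Related aspects of positivity in Riemannian geometry*, J. Differential Geom. 25 (1987).

[Vi] M.-F. Vignéras, *Quelques remarques sur la conjecture $\lambda_1\ge1/4$*, Progr. Math. 38, Birkhäuser, 1983.
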